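# A short proof of the existence and uniqueness of the Markovian hyperbolic triangulation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Curien and Werner proved that exactly one random complete ideal triangulation of the hyperbolic plane is Möbius-invariant and Markovian. We give a short, self-contained proof that uses no continuous-time stochastic process. For existence, we glue triangles with independent shears, uniform on $[-N,N]$, and let $N\to\infty$. For uniqueness, we express completeness in terms of Euclidean area, which gives a triangular system of moment equations. The proof also yields a discrete model converging to the triangulation, and relates the triangulation to Aldous's critical beta-splitting tree.

## 1. Introduction

Let $\mathbb H$ be the upper half-plane, let $G=\mathrm{PSL}_2(\mathbb R)$ be its Möbius group, and fix a point $o\in\mathbb H$. A *triangle* is an open ideal hyperbolic triangle, and a *triangulation* is a set of pairwise disjoint triangles. A triangulation is *complete* if the set it leaves uncovered has area zero. A random triangulation is *invariant* if its law is $G$-invariant.

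A *marked triangle* is a triple $(a,b,c)$ of distinct points of $\mathbb R\cup\{\infty\}$ in positive cyclic order, so each triangle has three markings. Let $H_{ab}$ be the open hyperbolic half-plane whose boundary arc runs positively from $a$ to $b$. For real $a<b$, it is the half-disc with diameter $[a,b]$. The three half-planes outside $(a,b,c)$ are $H_{ab}$, $H_{bc}$ and $H_{ca}$. For a triangulation $T$, let $T_{ab}$ be the set of its triangles contained in $H_{ab}$.

If $T$ is complete and invariant, then $o$ is almost surely covered, by Fubini's theorem. Let $u=(u_1,u_2,u_3)$ be the triangle containing $o$, with a uniformly chosen marking. We call $T$ *Markovian* if

> conditionally on $(u_1,u_2)$, the part $T_{u_1u_2}$ is independent of $(T_{u_2u_3},T_{u_3u_1})$.

These are the definitions of [6], moved from the disc to $\mathbb H$.

**Theorem 1** (Curien–Werner [6]). *There is exactly one law of a complete, invariant, Markovian triangulation.*

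### Previous work

To my knowledge, the only proof of Theorem 1 is the original one; see [5] for a survey of the area. That proof studies the triangles met by a geodesic ray. For uniqueness, it encodes them by a Poisson point process, identifies the intensity, and reconstructs the law from its two-point marginals. For existence, it builds a pure-jump Markov process with infinite jump rate. Completeness then comes from a dimension estimate for subordinators, and invariance from a target-independence property and a time-reversal duality.

### What is new

The proof below replaces all of these steps. Existence is a compactness argument, in which the limit never has to be described. Uniqueness comes from the formula for the area of a half-disc. The background needed is Haar measure, weak and vague convergence, and the fact that a finite measure on a bounded subset of $\mathbb R^2$ is determined by its moments.

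The proof also gives two results that I have not found in the literature (Section 5).

* Triangles glued with independent uniform shears on $[-N,N]$ converge in law to the Markovian triangulation. Curien and Werner asked for an alternative construction and for a discrete model with this limit [6, §6, Questions 1 and 2].
* The tree that the triangulation induces on random boundary points is Aldous's critical beta-splitting tree.

### Borrowed ideas

Proposition 2 is a Palm-measure version of a lemma in [6, §2.3], and the measures $\zeta_{ab}$ of Section 4 appear in [6, §4.4]. Shear coordinates go back to Thurston and Penner. Šarić [9] characterised the shears that tile the whole plane; Lemma 3 is an easy statement of that kind. Lemma 4 is a mass-transport argument in the tradition of [8, 4]. It extends the treatment of the Farey tiling in [6, §2.2] and is analogous to the random trees of pants in [1]. Describing a fragmentation by sampling points is standard [2, 7]. No result of these papers is assumed.

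## 2. The side law

**Haar measure.** The group $G$ acts simply transitively on marked triangles. We identify $g\in G$ with $(g0,g1,g\infty)$, so the identity is $\Delta=(0,1,\infty)$. With $r(z)=1/(1-z)$, the three markings of a triangle $g$ are $g,gr,gr^2$. The identity
$$(ga-gb)^2=g'(a)\,g'(b)\,(a-b)^2 \tag{1}$$
shows that, for $\kappa>0$,
$$\nu(da\,db\,dc)=\kappa\,\frac{da\,db\,dc}{|a-b|\,|b-c|\,|c-a|}$$
is a left Haar measure. Since $G$ is unimodular, $\nu$ is also right-invariant. Its image under $g\mapsto g^{-1}o$ is therefore a multiple of hyperbolic area.

Let $B_z\subset G$ be the open set of marked triangles containing $z$. Since $\Delta$ has finite area and $hB_z=B_{hz}$, we can choose $\kappa$ so that $\nu(B_z)=3$ for all $z$.

**Topology.** We regard a triangulation as the set of all its marked triangles, and hence as a counting measure on $G$. The space $\mathcal X$ of triangulations then consists of the counting measures that are invariant under $g\mapsto gr$ and give mass at most $3$ to each $B_z$. These conditions are vaguely closed, and the open sets $B_z$ cover $G$. So $\mathcal X$ is compact and metrisable in the vague topology, and $G$ acts continuously on it. Its Borel $\sigma$-field is generated by the triangles containing given points, as in [6].

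Let $\mathcal Y\subset\mathcal X$ be the closed set of triangulations contained in $H_{01}$. It is preserved by the subgroup $A\cong\mathbb R$ of $G$ that fixes $0$ and $1$. The gluing map
$$[\omega_0,\omega_1,\omega_2]=\{\Delta\}\cup\omega_0\cup r\omega_1\cup r^2\omega_2$$
from $\mathcal Y^3$ to $\mathcal X$ is continuous. For a probability measure $\sigma$ on $\mathcal Y$, let $\sigma^*$ be the image of $\sigma^{\otimes3}$ under this map.

**Definition.** A random triangulation $T$ has *side law* $\sigma$ if, for every measurable $F\ge0$ on $G\times\mathcal X$,
$$\mathbb E\sum_{g\in T}F(g,g^{-1}T)=\iint F(g,S)\,\nu(dg)\,\sigma^*(dS). \tag{2}$$
Informally, the three sides of a typical triangle carry independent samples of $\sigma$.

**Proposition 2.**

*(a) If $T$ has side law $\sigma$, then $T$ is complete and invariant, and $\sigma$ determines its law.*

*(b) $T$ is complete, invariant and Markovian if and only if it has an $A$-invariant side law.*

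*Proof.* (a) Taking $F=\mathbf 1_{B_z}(g)$ shows that each $z$ is almost surely covered. By Fubini's theorem, $T$ is complete. Taking $F=\mathbf 1_{B_z}(g)\Phi(gS)$ then gives, for every $z$ and every measurable $\Phi\ge0$,
$$\mathbb E\,\Phi(T)=\frac13\int_{B_z}\nu(dg)\int\Phi(gS)\,\sigma^*(dS).$$
So $\sigma$ determines the law. Replacing $\Phi$ by $\Phi(h\,\cdot)$ on the right amounts to replacing $z$ by $hz$, so $T$ is invariant.

(b) Suppose $T$ has an $A$-invariant side law $\sigma$, and write $u^{-1}T=[\omega_0,\omega_1,\omega_2]$. Restricting (2) to $g\in B_o$ shows that $u,\omega_0,\omega_1,\omega_2$ are independent and that each $\omega_i$ has law $\sigma$. Given $(u,\omega_1,\omega_2)$, the part $T_{u_1u_2}=u\omega_0$ thus has law $u\sigma$. By $A$-invariance this depends only on $(u_1,u_2)$, so $T$ is Markovian.

Conversely, let $T$ be complete, invariant and Markovian. For Borel $C\subset\mathcal X$, the measure
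$$B\mapsto\mathbb E\,\#\{g\in T\cap B:\ g^{-1}T\in C\}$$
on $G$ is locally finite and left-invariant. It therefore equals $Q(C)\,\nu$ for some number $Q(C)$. Taking $B\subset B_o$ shows that $u$ has law $\frac13\nu|_{B_o}$, and that $u^{-1}T=[\omega_0,\omega_1,\omega_2]$ is independent of $u$ and has law $Q$. Thus (2) holds with $Q$ in place of $\sigma^*$. Since the marking is uniform, the law of $(\omega_0,\omega_1,\omega_2)$ is invariant under cyclic shifts. Let $\sigma$ be the common marginal.

By completeness, $T_{u_2u_3}$ determines $u_3$. The Markov property therefore says that the conditional law of $u\omega_0$ given $(u,\omega_1,\omega_2)$ is a function $k(u_1,u_2)$. Conditioning on $u$ alone, we get
$$k(u_1,u_2)=u\sigma\quad\text{almost surely.}$$

This has two consequences. First, the conditional law of $\omega_0$ given $(u,\omega_1,\omega_2)$ is $\sigma$. By cyclic symmetry the three $\omega_i$ are independent, so $Q=\sigma^*$.

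Second, since $u$ has a density, there is a pair $(u_1,u_2)$ for which uncountably many values of $u_3$ give the same measure $u\sigma$. The corresponding elements $u$ differ by right multiplication by elements of $A$. So the stabiliser of $\sigma$ in $A\cong\mathbb R$ is an uncountable closed subgroup, and hence is all of $A$. ∎

## 3. Existence

Two disjoint triangles with a common side can be mapped by an element of $G$ to $(-1,0,\infty)$ and $(0,e^s,\infty)$, for a unique real number $s$ called their *shear*. The order of the two triangles does not matter, because $z\mapsto-e^s/z$ exchanges them. For $x_1<x_2<x_3<x_4$, the shear of $(x_1,x_2,x_4)$ and $(x_2,x_3,x_4)$ is given by
$$e^s=\frac{(x_3-x_2)(x_4-x_1)}{(x_2-x_1)(x_4-x_3)}. \tag{3}$$

Fix $N>0$. Start from a marked triangle $g$ and attach a triangle to each of its sides. Then attach a triangle to each new side, and so on forever. Choose all the shears independently and uniformly in $[-N,N]$. The result is a triangulation whose dual graph is the 3-regular tree.

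* When $g=\Delta$, let $\sigma_N$ be the law of the part in $H_{01}$. The whole triangulation then has law $\sigma_N^*$.
* When $g$ has law $\frac13\nu|_{B_o}$ and is independent of the shears, call the triangulation $T_N$.

Applying $h\in A$ to the part in $H_{01}$ adds a constant $t(h)$ to the shear across the side joining $0$ and $1$. It leaves the other shears unchanged. Hence
$$d_{\mathrm{TV}}(h\sigma_N,\sigma_N)\le\frac{|t(h)|}{2N}. \tag{4}$$

**Lemma 3.** *A triangulation with law $\sigma_N^*$ is almost surely complete.*

*Proof.* A *fan* is an infinite sequence of distinct, successively adjacent triangles with a common vertex. Fans correspond to rays of the dual tree that always turn the same way, so they are indexed by a fixed countable set. If the common vertex is sent to $\infty$, the logarithms of the Euclidean widths of the triangles form a random walk with uniform steps in $[-N,N]$. By symmetry and the zero–one law, this walk almost surely does not tend to $-\infty$, so the widths have infinite sum. Thus, almost surely, in every fan the other vertices converge to the common vertex. We work on this event.

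Suppose that some point $z$ lies in the closure of no triangle. By symmetry we may assume $z\in H_{01}$. Moving from $\Delta$ towards $z$, we meet an infinite sequence of adjacent triangles $(a_n,w_n,b_n)$ with $z\in H_{a_nb_n}$. Here $[a_0,b_0]=[0,1]$, and each step replaces one endpoint of $[a_n,b_n]$ by $w_n$. The sequences $a_n$ and $b_n$ are monotone, so they converge, and $b_n-a_n\ge\operatorname{Im}z$.

If one endpoint were eventually constant, we would have a fan, and $b_n-a_n$ would tend to $0$. So both endpoints move infinitely often. Hence, for infinitely many $n$, the left endpoint moves at step $n$ and the right endpoint moves at step $n+1$. Apply (3) to $a_n<a_{n+1}<b_{n+2}<b_{n+1}$. The shear $s_n$ between these two triangles satisfies
$$e^{s_n}\ge\frac{(\operatorname{Im}z)^2}{(a_{n+1}-a_n)(b_{n+1}-b_{n+2})}.$$
The right side tends to infinity along these $n$, contradicting $s_n\le N$. So the closed triangles cover $\mathbb H$. ∎

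**Lemma 4.** *$T_N$ has side law $\sigma_N$.*

*Proof.* Index the marked triangles of the construction by the oriented edges $e$ of the 3-regular plane tree. Here $g_e$ is the triangle at the tail of $e$, marked so that $e$ crosses the side joining its first two vertices. Let $e_0$ index the starting triangle $g$. Then $g_e=g\,h_e(s)$, where $h_e(s)\in G$ depends only on the family $s$ of shears. Let $M$ be the infinite measure on families $(g_e)$ obtained by taking $g$ according to $\nu$ and, independently, $s$ as above.

Let $\Gamma$ be the group of automorphisms of the tree that preserve the cyclic order around vertices. It acts simply transitively on oriented edges. For $\gamma\in\Gamma$, the relabelled family $(g_{\gamma e})$ is the one built from the starting triangle $g\,h_{\gamma e_0}(s)$ and the shears $(s_{\gamma e})$. Since $\nu$ is right-invariant and the shears are i.i.d., relabelling preserves $M$.

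Let $S$ be the triangulation formed by the $g_e$, and put $F_e=F(g_e,g_e^{-1}S)$. Then
$$\begin{aligned}
\mathbb E\sum_{g\in T_N}F(g,g^{-1}T_N)
&=\frac13\sum_{\gamma\in\Gamma}\int\mathbf 1_{B_o}(g_{e_0})\,F_{\gamma e_0}\,dM\\
&=\frac13\sum_{\gamma\in\Gamma}\int\mathbf 1_{B_o}(g_{\gamma^{-1}e_0})\,F_{e_0}\,dM
=\int F_{e_0}\,dM.
\end{aligned}$$
For the last equality, recall that $g\mapsto g^{-1}o$ sends $\nu$ to a multiple of area. By Lemma 3, $S$ therefore covers $o$ for $M$-almost every family, and then exactly three of the $g_e$ lie in $B_o$. The last integral is the right side of (2) for $\sigma_N$. ∎

**Proof of existence.** By compactness, along some sequence $N\to\infty$, the measures $\sigma_N$ converge weakly to some $\sigma$, and $T_N$ converges in law to some $T$. Then $\sigma_N^*\to\sigma^*$, and $\sigma$ is $A$-invariant by (4).

If $F$ is continuous with compact support, then $S\mapsto\sum_{g\in S}F(g,g^{-1}S)$ is continuous on $\mathcal X$. So for such $F$, the identity (2) given by Lemma 4 passes to the limit. Both sides of (2) define Radon measures on $G\times\mathcal X$, so it holds for all measurable $F\ge0$.

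Thus $T$ has an $A$-invariant side law. By Proposition 2, it is complete, invariant and Markovian. ∎

## 4. Uniqueness

Let $T$ be complete, invariant and Markovian, with $A$-invariant side law $\sigma$. By Proposition 2, it suffices to show that there is only one possible $\sigma$.

Let $\omega=(u^{-1}T)_{01}$. It has law $\sigma$ and covers $H_{01}$ up to a null set. In sums over $\omega$ we count each triangle once, and write it as $\tau=(a,w,b)$ with $0\le a<w<b\le1$.

### Step 1. A branching formula

Put $\sigma_{ab}=g\sigma$ for any $g\in G$ with $g0=a$ and $g1=b$. By $A$-invariance, the choice of $g$ does not matter. For distinct real $a,b$, define a measure on the positive arc from $a$ to $b$ by
$$\zeta_{ab}(dw)=\frac{|b-a|\,dw}{|w-a|\,|b-w|}.$$
Let $Z_{ab}$ be the measure $\zeta_{ab}(dw)\,\sigma_{aw}(d\eta)\,\sigma_{wb}(d\eta')$ on triples $((a,w,b),\eta,\eta')$. By (1),
$$hZ_{ab}=Z_{ha,hb}\qquad\text{for $h\in G$ with $ha,hb$ finite.} \tag{5}$$

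For a marked triangle $\tau=(a,w,b)$ of a triangulation $S$, write $\hat\tau=(\tau,S_{aw},S_{wb})$. Since $\nu(da\,dw\,db)=\kappa\,(a-b)^{-2}\,da\,db\,\zeta_{ab}(dw)$, formula (2) can be rewritten as
$$\mathbb E\sum_{\tau=(a,w,b)\in T}F(\hat\tau,T_{ba})=\kappa\iint\frac{da\,db}{(a-b)^2}\int\sigma_{ba}(dS)\int Z_{ab}(d\xi)\,F(\xi,S). \tag{6}$$

**Lemma 5.** *There is a measure $U$ on $\{0\le a<b\le1\}$ such that, for all measurable $f\ge0$,*
$$\mathbb E\sum_{\tau\in\omega}f(\hat\tau)=\int U(da\,db)\,Z_{ab}(f). \tag{7}$$

*Proof.* The left side equals $\frac13\mathbb E\sum f(g^{-1}\hat\tau)$, where the sum is over pairs of marked triangles $g$ and $\tau=(a,w,b)$ of $T$ such that $g\in B_o$ and $H_{ab}\subset gH_{01}$.

Given $\tau$, such a $g$ exists exactly when $T_{ba}$ covers $o$. It is then unique: it is the triangle of $T_{ba}$ containing $o$, marked so that its first side faces $H_{ab}$. So $g=g(a,b,T_{ba})$ does not depend on $w$, $T_{aw}$ or $T_{wb}$.

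By (6) and (5), the left side of (7) therefore equals
$$\frac\kappa3\iint\frac{da\,db}{(a-b)^2}\int_{\{S\text{ covers }o\}}\sigma_{ba}(dS)\;Z_{g^{-1}a,\,g^{-1}b}(f),\qquad g=g(a,b,S).$$
Take $U$ to be the image of the integrating measure under $(a,b,S)\mapsto(g^{-1}a,g^{-1}b)$. ∎

### Step 2. Completeness determines $U$

To $\tau=(a,w,b)\in\omega$ associate the rectangle
$$R_\tau=(a,w)\times(w,b)\ \subset\ D=\{(x,y):0<x<y<1\}.$$
For two distinct triangles of $\omega$, either their intervals $(a,b)$ are disjoint, or the interval of one lies in a subinterval $(a,w)$ or $(w,b)$ of the other. So the rectangles are disjoint.

The triangle $\tau$ is a half-disc with two half-discs removed, the arbelos of Archimedes. Its *Euclidean* area is
$$\frac\pi8\left[(b-a)^2-(w-a)^2-(b-w)^2\right]=\frac\pi4\,|R_\tau|.$$
By completeness, these areas add up to the area of $H_{01}$, which is $\frac\pi8=\frac\pi4|D|$. Hence:
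$$\textit{almost surely, the rectangles }R_\tau\textit{ partition }D\textit{ up to a null set.} \tag{8}$$

For integers $i,j\ge0$, apply (7) to $f(\hat\tau)=\iint_{R_\tau}x^i(y-x)^j\,dx\,dy$. By (8), the left side is the same integral over $D$. On the right side, substitute
$$(w,x,y)=(a+\ell t,\ a+\ell p,\ a+\ell q),\qquad \ell=b-a,$$
and expand $(a+\ell p)^i$. This gives
$$\iint_Dx^i(y-x)^j\,dx\,dy=\sum_{k=0}^i\binom ik c_{k,j}\,m_{i-k,\,j+k}, \tag{9}$$
where
$$m_{i,j}=\int a^i\ell^{\,j+2}\,dU,\qquad c_{k,j}=\int_0^1\frac{dt}{t(1-t)}\int_0^tdp\int_t^1dq\;p^k(q-p)^j\ \in(0,1].$$

All terms in (9) are nonnegative, so every $m_{i,j}$ is finite. The term $k=0$ is $c_{0,j}m_{i,j}$, and the other terms involve moments with a smaller first index. By induction on $i$, (9) determines all the $m_{i,j}$.

These are the moments of the finite measure $\ell^2U$ in the bounded coordinates $(a,\ell)$, so they determine it. Since $\ell>0$, the measure $U$ is the same for every $T$.

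### Step 3. $U$ determines $\sigma$

Let $V_1,V_2,\dots$ be i.i.d. uniform points of $[0,1]$, independent of $\omega$. Let $\omega^{(n)}$ be the set of triangles $(a,w,b)\in\omega$ for which both $(a,w)$ and $(w,b)$ contain at least one of $V_1,\dots,V_n$. Let $\rho_n$ be its law. Then $\omega^{(1)}$ is empty, and $\omega^{(n)}$ increases almost surely to $\omega$. So $\rho_n\to\sigma$, and it suffices to determine each $\rho_n$.

Let $n\ge2$. By (8), the point $(\min_{k\le n}V_k,\max_{k\le n}V_k)$ almost surely lies in exactly one rectangle $R_\tau$, with $\tau=(a,w,b)$. By the nesting of intervals noted in Step 2, every other triangle of $\omega^{(n)}$ lies in $H_{aw}$ or $H_{wb}$.

Now condition on $\omega$ and fix any $\tau=(a,w,b)\in\omega$. The probability that $i$ of the $n$ points fall in $(a,w)$ and the others in $(w,b)$ is $\binom ni(w-a)^i(b-w)^{n-i}$. Given which points fall in each interval, they are independent and uniform there. Put $\alpha_{ab}(z)=a+(b-a)z$, so that $\sigma_{ab}=\alpha_{ab}\sigma$. Summing over $\tau$ and applying (7), we obtain, for measurable $\Phi\ge0$,
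$$\begin{aligned}
\rho_n(\Phi)=\sum_{i=1}^{n-1}\binom ni\int&U(da\,db)\int\zeta_{ab}(dw)\,(w-a)^i(b-w)^{n-i}\\
&\times\iint\Phi\big(\{(a,w,b)\}\cup\alpha_{aw}\eta\cup\alpha_{wb}\eta'\big)\,\rho_i(d\eta)\,\rho_{n-i}(d\eta').
\end{aligned} \tag{10}$$
By induction, $U$ determines every $\rho_n$, and hence $\sigma$. This proves uniqueness and completes the proof of Theorem 1. ∎

## 5. Two consequences

**Corollary 6.** *As $N\to\infty$, the triangulation $T_N$ converges in law to the Markovian hyperbolic triangulation.*

*Proof.* By the proof of existence, every sequence $N\to\infty$ has a subsequence along which $T_N$ converges in law to a complete, invariant, Markovian triangulation. By uniqueness, all these limits have the same law. ∎

The *critical beta-splitting tree* [2, 3] is obtained by splitting $n$ ordered points recursively. Each block of size $m\ge2$ splits, independently of the others, into a left block of size $i$ and a right block of size $m-i$, with probability proportional to $1/(i(m-i))$.

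**Corollary 7.** *Let each triangle $(a,w,b)$ of $\omega^{(n)}$ split those of $V_1,\dots,V_n$ that lie in $(a,b)$ into the points left and right of $w$. The resulting binary tree is the critical beta-splitting tree with $n$ leaves.*

*Proof.* By (10), the first split has sizes $(i,n-i)$ with probability
$$m_{0,n-2}\binom ni\int_0^1t^{i-1}(1-t)^{n-i-1}\,dt=\frac{n\,m_{0,n-2}}{i(n-i)}.$$
Formula (10) also shows that, given $i$, the two subtrees are independent and distributed as the trees for $i$ and $n-i$ points. ∎
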